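\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.2cm,vmargin=3.1cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\VV}{\mathbf V}
\newcommand{\LL}{\mathbb L}
\newcommand{\sym}{\mathfrak S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\cA}{\mathcal A}
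\newcommand{\llambda}{{\langle\lambda\rangle}}

\title{Twisted tautological classes in genus at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tautological groups of $M_g$ with coefficients in every representation of $\Sp(2g)$ for $g\leq 4$, by a short calculation with anticommuting variables. Neither the Faber--Zagier relations nor a computer is needed. In genus two and three we recover the theorem of Petersen, Tavakol and Yin. In genus four their theorem is false as stated: the groups of highest weights $(3,2,2,2)$ and $(3,3,3,3)$, which it asserts to be zero, are one-dimensional. We prove this, together with all the remaining assertions of the theorem. It follows that the tautological ring of the $n$th fibered power of the universal curve of genus four is Gorenstein exactly when $n\leq 8$.
\end{abstract}

\maketitle

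\section{Introduction}

Fix $g\geq 2$ and write $C_g^n$ for the $n$th fibered power of the universal curve over $M_g$. The diagonals, the $\psi$-classes and the $\kappa$-classes generate its tautological ring $R^\bullet(C_g^n)$. Petersen, Tavakol and Yin \cite{PTY} showed that these rings are assembled from much smaller groups $R^k(M_g,\VV_\llambda)$, indexed by the dominant weights $\lambda$ of $\Sp(2g)$. Their main result \cite[Theorem 10.1]{PTY} lists these groups for $g=2,3,4$ and asserts that they satisfy Poincar\'e duality. The case $g=2$ goes back to Tavakol \cite{Tav}.

For $g=3,4$ we know of no treatment other than that of \cite{PTY}. It uses the Faber--Zagier relations with marked points in the Chow ring, a positivity result of Ionel on their coefficients, and Nazarov's idempotents in the Brauer algebra. Several ranks and intersection numbers are then found by computer.

The purpose of this paper is to give a proof which needs none of these ingredients. In doing so one finds that \emph{the genus four statement has to be corrected}. We will show that
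\begin{equation}\label{eq:new}
R^6(M_4,\VV_{\langle 3,2,2,2\rangle})\cong\Q,\qquad R^8(M_4,\VV_{\langle 3,3,3,3\rangle})\cong\Q,
\end{equation}
whereas both groups are zero according to \cite{PTY}. They are spanned by the third and fourth powers of the Gross--Schoen cycle, and Poincar\'e duality fails for these two weights. Every other assertion of \cite[Theorem 10.1]{PTY} is true and is contained in Theorem \ref{thm:main} below.

In particular, Faber's Gorenstein conjecture \cite{Fab99} fails for $C_4^9$. Its analogues for stable curves and for curves of compact type are known to be false, see \cite{PT,CLS}, and Pixton \cite{Pix} has recently disproved it for $M_{25}$ by a computer search. We have not found \eqref{eq:new} in the literature.

The argument has four steps.
\begin{enumerate}[(i)]
\item We write $\CH^\bullet(C_g^n)$ as the ring of symplectic invariants in a larger algebra. In that algebra a symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$ of the first cohomology of a curve consists of actual elements of degree one.
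\item A product of $g+1$ elements of the span of $a_1,\dots,a_g$ is zero. Used on at most three copies of the curve, this observation gives all the relations.
\item The pairings are nonzero by two short integrals and an argument with weights.
\item We detect the fourth power of the Gross--Schoen cycle by four residue calculations on the curve $y^3=x^5+1$.
\end{enumerate}

The methods have the following origins. The cohomological version of the algebra in (i) is due to Hain \cite{Hain}, building on Kawazumi and Morita \cite{KM}. Its connection with the groups $R^k(M_g,\VV_\llambda)$, and its lift to Chow groups, are discussed in \cite[Section 12]{PTY}. O'Sullivan \cite{OS} uses equivariant algebras in the same way to study cycles on abelian varieties. The idea of extracting tautological relations from symplectic invariant theory is Morita's \cite{Mor}. The relations in (ii) are a version with coefficients of those which Randal-Williams \cite{RW} derived from powers of the theta class; see also \cite{Yin}. Step (iv) is a calculation of an infinitesimal invariant in the sense of Griffiths \cite{Gri}. Such invariants have been computed for the Ceresa cycle by Collino and Pirola \cite{CP} and, in genus four, by Deng \cite{Deng}, and for the Faber--Pandharipande cycle by Green and Griffiths \cite{GG}.

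\subsection{How to read this paper}
Section \ref{sec:setup} defines the groups to be computed and is formal. A reader who grants Proposition \ref{prop:algebra} can forget about motives from then on. Sections \ref{sec:relations} and \ref{sec:low} contain the proof of everything in \cite[Theorem 10.1]{PTY} that is correct. Section \ref{sec:inf} is needed only for \eqref{eq:new}. Section \ref{sec:gor} returns to the rings $R^\bullet(C_g^n)$, and Section \ref{sec:PTY} locates the error in \cite{PTY}. No result of \cite{PTY} is used.

\subsection{Conventions}
Chow groups have rational coefficients. We work over $\CC$; other ground fields are treated in Remark \ref{rem:fields}. Pushforward from any $C_g^n$ to $M_g$ is written $\int$. The pullback of $x$ from the $i$th factor is $x^{(i)}$, and if there are two factors we write $x'$ and $x''$. References to \cite{PTY} are to the arXiv version.

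\section{Chow groups as symplectic invariants}\label{sec:setup}

\subsection{The motive of the universal curve}
Define divisor classes on $M_g$, $C_g$ and $C_g^2$ by
\[
c=\frac{\kappa_1}{8g-8},\qquad o=\frac{\psi-2c}{2g-2},\qquad \theta=go+c,\qquad e=No+2c,\qquad \pi=\Delta-o'-o'',
\]
where $N=2g+2$. Then $\int o=1$ and $\int o^2=0$. From $\Delta^2=-\psi\Delta$ we get
\begin{equation}\label{eq:pi2}
\pi|_\Delta=-2\theta,\qquad \pi^2=(o'+o'')^2-e\Delta .
\end{equation}
The correspondences $o'$, $\pi$, $o''$ are orthogonal projectors. They split the relative Chow motive of the universal curve as $h(C_g/M_g)=\mathbf 1\oplus\VV\oplus\LL$, where $\LL$ is the Lefschetz motive.

\subsection{Results that we quote}
Let $(V,\omega)$ be a symplectic vector space over $\Q$ with symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$, so that $\omega(a_k,b_k)=1$. Let $G=\Sp(V)$ and let $L$ be the Lagrangian spanned by the $a_k$. We write $V_\llambda$ and $L_\lambda$ for the irreducible representations of $G$ and $\GL(L)$ of highest weight $\lambda$. Apart from standard properties of cycle classes, we rely on three known results.

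\begin{enumerate}[(A)]
\item \emph{Classical invariant theory} \cite{GW}. The $G$-invariant multilinear forms on $V$ are spanned by the products of copies of $\omega$ indexed by perfect matchings. The linear relations among these products are generated by the vanishing of the Pfaffian in $2g+2$ vectors. Moreover, $V^{\otimes n}$ is the direct sum of the space $V^{\langle n\rangle}$ of traceless tensors and the span of the tensors obtained by inserting the symplectic form. The $G$-module $V^{\langle n\rangle}$ is generated by $L^{\otimes n}$, each summand $L_\lambda$ generating a summand $V_\llambda$.
\item \emph{Vanishing of powers of theta.} Let $q\colon X\to S$ be a family of smooth projective curves of genus $g$ over a smooth quasi-projective variety, and $E$ a divisor class of degree zero on the fibers. Then $(q_*E^2)^{g+1}=0$. Indeed, $-\frac12q_*E^2$ is pulled back from the rigidified symmetric theta class of the jacobian. Multiplication by $m$ acts on the $(g+1)$st power of that class by $m^{2g+2}$, and by Deninger and Murre \cite{DM} only exponents up to $2g$ occur. See also \cite{Hain}.
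\item \emph{Faber's nonvanishing theorem} \cite{Fab97}. The class $\kappa_{g-2}$ is nonzero on $M_g$.
\end{enumerate}
Statement (B) serves only to construct the motives $\VV_\llambda$.

\subsection{The motives $\VV_\llambda$}
Let $\mathcal R$ be the category of finite-dimensional graded representations of $G$ in which $-1$ acts in degree $i$ by $(-1)^i$. We give it the Koszul sign rule and place $V$ in degree one. The next lemma is well known, cf.\ \cite{Anc,OS}.

\begin{lem}\label{lem:functor}
There is a symmetric monoidal functor $\Phi$ from $\mathcal R$ to Chow motives over $M_g$ with $\Phi(V)=\VV$ and $\Phi(\Q[-2])=\LL$, taking $\omega$ to the intersection pairing.
\end{lem}

\begin{proof}
By (A), morphisms between shifted tensor powers of $V$ are spanned by matchings. Send a matching to the corresponding product of the classes $\pi_{ij}$. This respects composition, since $\pi$ is a symmetric projector and a closed loop has the value $\int\pi|_\Delta=-2g$ on both sides. It is well defined provided that the sum of these products over all matchings of $2g+2$ points vanishes.

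To check this, apply (B) over a finite cover of $C_g^{2g+2}$ to $E=\sum_i t_i(\Delta_{0i}-\psi_0/(2g-2))$, where the index $0$ refers to the fiber. We have
\[
-\tfrac12 q_*E^2=\sum_i t_i^2\theta^{(i)}-\sum_{i<j}t_it_j\pi_{ij},
\]
and the coefficient of $t_1\cdots t_{2g+2}$ in the $(g+1)$st power is a nonzero multiple of the sum in question. Finally, every object of $\mathcal R$ is a summand of a sum of shifted tensor powers of $V$.
\end{proof}

The motive $\VV_\llambda$ of \cite{PTY} is the image under $\Phi$ of $V_\llambda$, placed in degree $|\lambda|$.

\subsection{An algebra of coefficients}
Let $W=\Q\oplus V\oplus\Q o$, graded in degrees $0,1,2$.

\begin{prop}\label{prop:algebra}
There are a graded-commutative algebra $\sT$ and a graded-commutative $\sT$-algebra $\sH=\sT\otimes W$, both with an action of $G$, and an equivariant $\sT$-linear map $\int\colon\sH\to\sT$, with the following properties.
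\begin{enumerate}
\item $\CH^k(M_g,\VV_\llambda)=\Hom_G(V_\llambda,\sT^{2k-|\lambda|})$.
\item $\CH^\bullet(C_g^n)=(\sH^{\otimes n})^G$ as rings, with degrees doubled and tensor products taken over $\sT$. Restriction to a diagonal is multiplication in $\sH$, pushforward along a factor is $\int$, and $\int\Delta\, x'y''=\int xy$ for $x,y\in\sH$.
\item For $u,v\in V$ we have $\int v=\int vo=0$ and $\int uv=\omega(u,v)$. Moreover
\begin{equation}\label{eq:pitheta}
\pi=-\sum_k(a_k'b_k''+a_k''b_k'),\qquad \theta=\sum_k a_kb_k .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Consider the functor $F_n(M)=\Hom(\mathbf 1,h(C_g^n/M_g)\otimes\Phi(M))$ on $\mathcal R$. As $\mathcal R$ is semisimple, there is a unique direct sum $\sH_n$ of objects of $\mathcal R$, possibly infinite, such that $F_n(M)$ is naturally the degree zero part of $(\sH_n\otimes M)^G$. By Yoneda's lemma, natural transformations between these functors correspond to equivariant maps, and natural products $F_n(M)\otimes F_n(M')\to F_n(M\otimes M')$ correspond to multiplications on $\sH_n$. Thus the intersection product makes $\sH_n$ a graded-commutative algebra, pullbacks give algebra homomorphisms, and pushforwards give maps satisfying the projection formula.

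Put $\sT=\sH_0$ and $\sH=\sH_1$. Since $h(C_g^n/M_g)=\Phi(W^{\otimes n})$, we have $\sH_n=\sT\otimes W^{\otimes n}=\sH^{\otimes n}$. This gives (1) and (2). The integrals in (3) express that $\VV$ is orthogonal to $\mathbf 1\oplus\LL$ and that $\Phi(\omega)$ is the intersection pairing. The first formula in \eqref{eq:pitheta} says that $\pi$ is the projector onto $\sT\otimes V$, and the second is its restriction to the diagonal.
\end{proof}

Note that $(x,y)\mapsto\int xy$ is a nondegenerate $\Q$-valued form on $W$. An element of $\sH$ is therefore determined by its integrals against $1$, $o$ and $V$.

\subsection{Tautological classes}
A class $z\in\CH^k(C_g^n)$ defines an equivariant multilinear form
\[
\langle z\rangle\colon V^{\otimes n}\to\sT^{2k-n},\qquad v_1\otimes\dots\otimes v_n\mapsto\int z\,v_1^{(1)}\cdots v_n^{(n)} .
\]
Cross products of classes correspond to products of forms.

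By (A), $W^{\otimes n}$ is the orthogonal direct sum of $V^{\langle n\rangle}$ and the span of the tensors obtained by inserting $1$, $o$ or $\pi$. The component of $z$ in $(\sT\otimes V^{\langle n\rangle})^G$ is its \emph{primitive part}. Since $L^{\otimes n}$ generates $V^{\langle n\rangle}$ and taking invariants is exact, we obtain:

\begin{lem}\label{lem:primitive}
The following are equivalent: the primitive part of $z$ is zero; the form $\langle z\rangle$ vanishes on $L^{\otimes n}$; the class $z$ is a sum of cross products, each having a factor $1\in\CH^0(C_g)$, $o$ or $\pi$ in some position. \qed
\end{lem}

\begin{defn}
For $n=|\lambda|$, the tautological group $R^k(M_g,\VV_\llambda)$ is the projection of $R^k(C_g^n)$ to $\CH^k(M_g,\VV_\llambda)$. It consists of the restrictions of the forms $\langle z\rangle$, with $z$ tautological, to a copy of $V_\llambda$ in $V^{\langle n\rangle}$. The primitive parts of all tautological classes form a twisted commutative algebra $R_g''$, whose multiplication is the cross product followed by projection to the primitive part.
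\end{defn}

These are the definitions of \cite{PTY}. The primitive parts of $\Delta_{123}$ and $\Delta_{12}\psi_1$ are the \emph{Gross--Schoen cycle} and the \emph{Faber--Pandharipande cycle}. On $L$ their forms are $\alpha$ and $(2g-2)\beta$, where
\[
\alpha(u,v,w)=\int uvw\in\sT^1,\qquad \beta(u,v)=\int uvo\in\sT^2 .
\]
We abbreviate $\alpha_{ijk}=\alpha(a_i,a_j,a_k)$ and $\beta_{ij}=\beta(a_i,a_j)$.

Let $\sR\subset\sT$ be the span of all values of the forms $\langle z\rangle$ with $z$ tautological, and let $\sB\subset\sR$ be the span of their values on vectors from $L$. Both are subalgebras.

\begin{lem}\label{lem:B}
We have
\[
\sR=\bigoplus_\lambda R^\bullet(M_g,\VV_\llambda)\otimes V_\llambda,\qquad
\sB=\bigoplus_\lambda R^\bullet(M_g,\VV_\llambda)\otimes L_\lambda .
\]
The algebra $\sB$ is generated by $c$ and the elements $\int l_1\cdots l_no^m$ with $l_i\in L$ and $n,m\geq0$.
\end{lem}

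\begin{proof}
Inserting the symplectic form in two arguments of $\langle z\rangle$ amounts to multiplying $z$ by $\pi_{ij}$ and forgetting two points. This preserves tautological classes, so $\sR$ is spanned by values on traceless tensors. Both decompositions now follow from (A). Every tautological monomial is, up to sign, a cross product of $\kappa$-classes and classes $\Delta_{1\dots n}\psi_1^m$. Substituting $\psi=(2g-2)o+2c$ gives the last assertion.
\end{proof}

Our task is thus to compute $\sB$ as a graded representation of $\GL(L)$. We record one identity for later use. Each monomial of $(o'+o'')^2$ has $1$ or $o$ in one of the two factors, so it integrates to zero against $\pi$. Hence \eqref{eq:pi2} gives
\begin{equation}\label{eq:c}
\int\pi^3=2\int\theta e=(8g+4)\,c .
\end{equation}
By \eqref{eq:pitheta}, this expresses $c$ as a sum of products of two values of $\alpha$.

\section{Relations in genus at most four}\label{sec:relations}

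Let $t_1,\dots,t_r$ be commuting variables. For $v\in V$ put $\hat v=\sum_i t_iv^{(i)}\in\sH^{\otimes r}[t_1,\dots,t_r]$, and put
\[
\Theta=\sum_k\hat a_k\hat b_k=\sum_i t_i^2\theta^{(i)}-\sum_{i<j}t_it_j\pi_{ij}.
\]
Then for $l_1,\dots,l_n\in L$ we have
\begin{equation}\label{eq:key}
\hat l_1\cdots\hat l_n\,\Theta^m=0\qquad\text{if } n+m>g,
\end{equation}
because each term contains more than $g$ anticommuting factors from a space of dimension $g$.

We will take coefficients of \eqref{eq:key} and integrate. \emph{If $t_i$ has exponent three, the terms containing $\theta^{(i)}$ can be discarded.} Indeed, after expanding by \eqref{eq:pitheta} their $i$th factor is of the form $\theta v$ with $v\in V$, and $\int\theta v=0$.

\begin{prop}\label{prop:relations}
Let $g\leq4$, and let $\epsilon=(g-6)/(6g+3)<0$.
\begin{enumerate}[\rm(a)]
\item The element $o^2$ is a scalar $\delta\in\sT^4$. In particular $\int vo^m=0$ for all $v\in V$ and $m\geq0$.
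\item If $l_1,\dots,l_4$ lie in a Lagrangian, then $\int l_1l_2l_3l_4=\int l_1l_2l_3l_4o=0$.
\item $\int uvwo=\epsilon c\,\alpha(u,v,w)$ for all $u,v,w\in V$.
\item $c\beta=c^2\omega/g$, and $\delta$ is a negative rational multiple of $c^2$.
\item $c^2\alpha=0$ and $c^3=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The coefficient of $t_1^3t_2^3t_3^3$ in $\int\hat l\,\Theta^4$ is $36\int l^{(1)}\pi_{12}\pi_{13}\pi_{23}^2$. Expand $\pi_{23}^2$ by \eqref{eq:pi2}. Only the diagonal term contributes, as in \eqref{eq:c}. Using \eqref{eq:pi2} once more, we get
\[
0=-\int l'\pi^2e''=\int le^2-\int lo^2\int e=(N^2-N)\int lo^2 .
\]
By equivariance, $o^2$ is orthogonal to all of $V$. As also $\int o^2=0$, it is a scalar.

(b) We may assume that the Lagrangian is $L$. The coefficient of $t_1^3t_2^3$ in $\int\hat l_1\hat l_2\hat l_3\hat l_4\Theta$ has six terms, each with a factor $-\pi$ and two of the $l_i$ at either point. Since $\int l_il_j=0$, we may replace $\pi$ by $\Delta$, and we obtain $-6\int l_1l_2l_3l_4=0$. The second assertion follows by integrating $l_1l_2l_3l_4\theta=0$.

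(c) First let $u,v,w\in L$. Write $\hat u\hat v\hat w=\sum_j t_1^{3-j}t_2^jA_j$, and put $\alpha=\int uvw$ and $\gamma=\int uvwo$. The coefficient of $t_1^3t_2^4$ in $\int\hat u\hat v\hat w\,\Theta^2$ is
\[
\int A_0(\theta'')^2-2\int A_1\pi\theta''+\int A_2\pi^2
=2gc\alpha-6(g\gamma+c\alpha)-3(N\gamma+2c\alpha).
\]
Here only the diagonal parts of $\pi$ and $\pi^2$ contribute, by (a) and the isotropy of $L$. Setting this equal to zero gives $\gamma=\epsilon c\alpha$. The $G$-module $\wedge^3V$ is generated by $\wedge^3L$ and $(\sum a_k\wedge b_k)\wedge V$, and on the latter space both sides of (c) vanish by (a).

(d) By (c) and \eqref{eq:pitheta} we have $\int u'v''\pi^2(o'-\epsilon c)=0$. By \eqref{eq:pi2} and (a), this says that $\int uv\,e\,(o-\epsilon c)=0$, that is,
\[
(N\delta-2\epsilon c^2)\,\omega+(2-N\epsilon)\,c\beta=0 .
\]
Thus $c\beta$ is a scalar multiple of $\omega$. The scalar is $c^2/g$, because $\sum_k\beta(a_k,b_k)=\int\theta o=c$. It follows that $N\delta=\bigl(2\epsilon-(2-N\epsilon)/g\bigr)c^2$.

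(e) By (a) and (d), the elements $cou$ and $c^2u/g$ have the same integrals against $1$, $o$ and $V$, so they are equal. Multiplying (c) by $c$ now gives $(1/g-\epsilon)c^2\alpha=0$. Then $c^3=0$ by \eqref{eq:c}.
\end{proof}

\begin{cor}\label{cor:generators}
For $g\leq4$ the algebra $\sB$ is generated by $c$, the $\alpha_{ijk}$ and the $\beta_{ij}$, and
\[
c^3=c^2\alpha_{ijk}=c\beta_{ij}=0 .
\]
The twisted commutative algebra $R_g''$ is generated by $\kappa_1$, the Gross--Schoen cycle and the Faber--Pandharipande cycle.
\end{cor}

\begin{proof}
By the proposition, each form $\int l_1\cdots l_no^m$ on $L$ is a rational multiple of a power of $c$ times one of $1$, $\beta$, $\alpha$. Now apply Lemmas \ref{lem:B} and \ref{lem:primitive}. The relations are (d) and (e).
\end{proof}

\section{Low genus calculations}\label{sec:low}

\begin{thm}\label{thm:main}
The twisted commutative algebra $R_2''$ is trivial. The algebra $R_3''$ is generated by $\kappa_1$ and the Gross--Schoen cycle, and $R_4''$ by these two classes and the Faber--Pandharipande cycle.

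For $g\leq4$, the nonzero groups $R^k(M_g,\VV_\llambda)$ are exactly those in the following table. Each is one-dimensional and is spanned by a projection of the class indicated.
\[
\begin{array}{c|l|l|l}
g&\lambda&k&\text{class}\\ \hline
2&0&0&1\\ \hline
3&0&0,\ 1&1,\ \kappa_1\\
 &(1,1,1)&2&\Delta_{123}\\ \hline
4&0&0,\ 1,\ 2&1,\ \kappa_1,\ \kappa_1^2\\
 &(1,1)&2&\Delta_{12}\psi_1\\
 &(1,1,1)&2,\ 3&\Delta_{123},\ \kappa_1\Delta_{123}\\
 &(2,2,1,1)&4&\Delta_{123}\Delta_{456}\\
 &(3,2,2,2)&6&\Delta_{123}\Delta_{456}\Delta_{789}\\
 &(3,3,3,3)&8&\Delta_{123}\Delta_{456}\Delta_{789}\Delta_{10,11,12}
\end{array}
\]
The pairing
\begin{equation}\label{eq:pairing}
R^k(M_g,\VV_\llambda)\otimes R^{g-2+|\lambda|-k}(M_g,\VV_\llambda)\to R^{g-2}(M_g)\cong\Q
\end{equation}
is perfect for all $k$ and $\lambda$, except that for $g=4$ it is zero for the last two weights in the table.
\end{thm}

The pairing \eqref{eq:pairing} is induced by the self-duality of $V_\llambda$. Up to a nonzero constant it sends $x,y\in\Hom_G(V_\llambda,\sT)$ to $\sum_i x(v_i)y(v^i)$, where $v_i$ and $v^i$ are dual bases. Let $\tau\colon\sR\to\sR^G$ be the equivariant projection. By Schur's lemma, \eqref{eq:pairing} is perfect if and only if the form $\tau(xy)$ is perfect on the $V_\llambda$-isotypic parts of $\sR^d$ and $\sR^{2g-4-d}$, where $d=2k-|\lambda|$. Distinct isotypic parts are orthogonal for this form.

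By (C) and Corollary \ref{cor:generators} we have $c^{g-2}\neq0$.

\subsection{Genus two}
For $g\leq3$ we have $\hat l_1\hat l_2\Theta^2=0$. The coefficient of $t_1^3t_2^3$ gives
\begin{equation}\label{eq:beta}
0=\int(l_1'l_2''+l_1''l_2')\,\pi^2=-2N\beta(l_1,l_2).
\end{equation}
If $g=2$, then $\wedge^3V=(\sum a_k\wedge b_k)\wedge V$, so $\alpha=0$. Then $c=0$ by \eqref{eq:c}, and $\sB=\Q$.

\subsection{Genus three}
Again $\beta_{ij}=0$ by \eqref{eq:beta}. Integrating $a_1a_2a_3\theta=0$ gives $(3\epsilon+1)c\alpha_{123}=0$, where $\epsilon=-1/7$. So $c\alpha=0$ by equivariance, and $c^2=0$ by \eqref{eq:c}. The odd element $\alpha_{123}$ has square zero. Hence $\sB$ is spanned by $1$, $c$ and $\alpha_{123}$. Since $c\neq0$, equation \eqref{eq:c} shows that $\alpha$ pairs nontrivially with itself.

\subsection{Genus four: the relations}
All the remaining relations come from one identity in $\sH$.

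\begin{lem}\label{lem:triple}
If $g=4$, then
\begin{equation}\label{eq:triple}
a_1a_2a_3=\alpha_{123}(o+\epsilon c)+2(\beta_{12}a_3+\beta_{23}a_1+\beta_{31}a_2).
\end{equation}
\end{lem}

\begin{proof}
The two sides have the same integrals against $1$ and $o$, by Proposition \ref{prop:relations}(c). Against $a_1,\dots,a_4$ and $b_4$ both integrals vanish, by part (b). Part (b) also applies to the four vectors $a_1,a_2,a_3+a_4,b_3-b_4$, and shows that $\int a_1a_2a_3b_3=\int a_1a_2a_4b_4$. The sum of these two integrals is $\int a_1a_2\theta=4\beta_{12}$. So both sides of \eqref{eq:triple} have integral $2\beta_{12}$ against $b_3$. The cases of $b_1$ and $b_2$ follow by cyclic symmetry.
\end{proof}

Multiply \eqref{eq:triple} on the right by each of the elements in the left column below, and integrate. The left-hand side gives zero every time. Proposition \ref{prop:relations}, and the integral $\int a_1a_2a_3b_3=2\beta_{12}$, evaluate the right-hand side:
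\begin{align}
a_ia_ja_k:&\qquad 2\epsilon c\,\alpha_{123}\alpha_{ijk}=0,\label{r1}\\
a_1a_2:&\qquad 3\alpha_{123}\beta_{12}=0,\label{r2}\\
a_1a_4:&\qquad \alpha_{123}\beta_{14}-2\alpha_{134}\beta_{12}-2\alpha_{142}\beta_{13}=0,\label{r3}\\
a_4o:&\qquad 2(\beta_{12}\beta_{34}+\beta_{23}\beta_{14}+\beta_{31}\beta_{24})=0,\label{r4}\\
a_1a_2b_3:&\qquad 2\epsilon c\,\alpha_{123}\,\alpha(a_1,a_2,b_3)+4\beta_{12}^2=0.\label{r5}
\end{align}
These relations remain valid when the indices $1,2,3,4$ are permuted.

Cyclic permutation of $2,3,4$ in \eqref{r3} gives three equations in its three monomials. Their matrix has eigenvalues $-3,3,3$, so the monomials vanish. Together with \eqref{r2}, this shows that all products $\alpha_{ijk}\beta_{lm}$ are zero.

Next, add \eqref{r5} to the relation obtained from it by exchanging $3$ and $4$. Since
\[
-2\sum_k\alpha(a_1,a_2,a_k)\,\alpha(a_1,a_2,b_k)=\int(a_1a_2)'(a_1a_2)''\pi=\int(a_1a_2)^2-2\beta_{12}\int a_1a_2=0,
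\]
we get $\beta_{12}^2=0$. This element and the one in \eqref{r4} are the images of the highest weight vectors of $\Sym^2\wedge^2L=L_{2,2}\oplus L_{1,1,1,1}$. So all products $\beta_{ij}\beta_{kl}$ are zero.

In view of \eqref{r1} and Corollary \ref{cor:generators}, the algebra $\sB$ is spanned by
\[
1,\quad c,\quad c^2,\quad \beta_{ij},\quad c\alpha_{ijk},\quad\text{and products of the four odd elements }\alpha_{ijk}.
\]
For $r=1,2,3,4$ the representation $\wedge^r\wedge^3L$ is irreducible, of highest weight $(1,1,1)$, $(2,2,1,1)$, $(3,2,2,2)$, $(3,3,3,3)$ respectively. By Lemma \ref{lem:B}, the groups in the table are at most one-dimensional and are spanned as stated, and all other groups vanish.

\subsection{Genus four: the pairing}
We know that $c^2\neq0$, which settles $\lambda=0$. Multiplying \eqref{eq:c} by $c$ shows that $\alpha$ pairs nontrivially with $c\alpha$, which settles $\lambda=(1,1,1)$.

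For $\lambda=(1,1)$, put $\bar o=o-c/4$. The traceless part of $\beta$ is the form $\int uv\bar o$. Its pairing with itself is a nonzero multiple of
\[
\int\pi^2\,\bar o'\bar o''=2\delta+2\Bigl(\int o\bar o\Bigr)^2-\int e\,\bar o^2=\tfrac12c^2-8\delta .
\]
By Proposition \ref{prop:relations}(d) this is a positive multiple of $c^2$.

For $\lambda=(2,2,1,1)$ no calculation is needed. We have seen that $\sR^2$ is a quotient of $V_{\langle0\rangle}\oplus V_{\langle1,1\rangle}\oplus V_{\langle2,2,1,1\rangle}$. The weights of the first two summands have squared length at most $2$. Suppose that the pairing vanishes on the image of the third. Then $\tau(x\,\sR^2)=0$ for every weight vector $x\in\sR^2$ whose weight has squared length at least $3$.

By \eqref{eq:c} we can write $c=\sum p_iq_i$, where $p_i,q_i\in\sR^1$ are weight vectors of opposite weights. As they anticommute, we can arrange that the weight of $p_i$ has nonnegative scalar product with the weight $(1,1,1,0)$ of $\alpha_{123}$. The weight of $\alpha_{123}p_i$ then has squared length at least $3$, so that
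\[
\tau(c\,\alpha_{123}\,y)=\sum_i\tau(\alpha_{123}p_i\cdot q_iy)=0\qquad\text{for all }y\in\sR^1 .
\]
This contradicts the case $\lambda=(1,1,1)$.

For the last two weights in the table, the groups of complementary degree vanish, so the pairing is zero. It remains to show that the two groups themselves are nonzero. This follows from the next proposition, since a nonzero product has nonzero subproducts.

\begin{prop}\label{prop:nonzero}
If $g=4$, then $\alpha_{123}\alpha_{124}\alpha_{134}\alpha_{234}\neq0$.
\end{prop}

\section{The fourth power of the Gross--Schoen cycle}\label{sec:inf}

Let $Z=\Delta_{123}\Delta_{456}\Delta_{789}\Delta_{10,11,12}$. The values of $\langle Z\rangle$ on $L^{\otimes12}$ are multiples of the product in Proposition \ref{prop:nonzero}. By Lemma \ref{lem:primitive}, it suffices to find a linear functional on $\CH^8(C_4^{12})$ which is nonzero on $Z$ and vanishes on all cross products with $1$, $o$ or $\pi$.

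\subsection{A first order deformation}
Let $C$ be the smooth projective curve $y^3=x^5+1$, of genus four. It has one point at infinity, where $x$ and $y$ have poles of order $3$ and $5$. The form $\nu=dx/y^2$ has divisor $6\infty$, so $\nu$, $x\nu$ and $x^2\nu$ are holomorphic.

Choose a smooth function $\rho$ of $x$ which is $0$ for $|x|\leq2$ and $1$ for $|x|\geq3$, and put $\sigma=\bar\partial\rho$. There is a constant $K\neq0$ such that, for $0\leq j\leq3$ and $r\geq0$,
\begin{equation}\label{eq:residue}
\int_C x^my^j\rho^r\,\nu\sigma=\begin{cases}K/(r+1)&\text{if }(m,j)=(-1,2),\\0&\text{otherwise.}\end{cases}
\end{equation}
For $j\neq2$ this follows by summing over the three sheets. For $j=2$ it is Stokes' theorem applied to $x^m\,dx\wedge d(\rho^{r+1})$.

Let $\Lambda$ be the exterior algebra over $\CC$ on generators $\eta_1,\dots,\eta_4$ of degree one, and put
\[
h=\eta_1\frac yx+\eta_2\frac y{x^2}+\eta_3\frac y{x^3}+\eta_4\frac1x .
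\]
The coefficients of the $\eta_i$ in $h\sigma\otimes\nu^{-1}$ are four Beltrami differentials on $C$. Choose a deformation $\mathcal C$ of $C$ over a polydisc with coordinates $s_1,\dots,s_4$ which has these as Kodaira--Spencer classes. Identify $\eta_i$ with $ds_i$.

The bundle $\Omega^1_{\mathcal C}|_C$ is an extension of $\Omega^1_C$ by the trivial bundle with basis $\eta_1,\dots,\eta_4$, and its extension class is the Kodaira--Spencer class. So there is a smooth splitting in which its Dolbeault operator is
\[
D(f\nu)=\bar\partial(f\nu)+fh\sigma,\qquad D\eta_i=0 .
\]
(A different sign convention replaces $s_i$ by $-s_i$.) Use this splitting on each factor of the fibered power $\mathcal C^n$. The Dolbeault complex of $\Omega^\bullet_{\mathcal C^n}|_{C^n}$ then becomes the graded-commutative algebra
\[
\cA_n=\Lambda\otimes\{\text{smooth forms on }C^n\},
\]
with $D$ extended as a derivation which equals $\bar\partial$ on forms of type $(0,q)$. Integration over $C^n$ is a $\Lambda$-linear map $\int\colon\cA_n\to\Lambda$. It vanishes on the image of $D$ and is multiplicative on cross products.

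A cycle $z\in\CH^k(C_4^n)$ has a class in the Hodge cohomology group $H^k(C_4^n,\Omega^k)$. Pulling back to $\mathcal C^n$ and restricting to the central fiber gives
\[
\cl(z)\in H^k(C^n,\Omega^k_{\mathcal C^n}|_{C^n})\subset H^{2k}(\cA_n,D).
\]
We use two standard properties of the cycle class. It respects cross products. And if $z$ is a partial diagonal and $\Xi\in\cA_n$ is closed, then $\int\cl(z)\,\Xi$ is the integral of the restriction of $\Xi$ to that diagonal.

\subsection{Four forms}
Define elements of degree one in $\cA_1$ by
\begin{align*}
\ell_1&=\nu+\rho\,(\eta_2yx^{-2}+\eta_3yx^{-3}+\eta_4x^{-1}),\\
\ell_2&=x\nu+y^2x^{-2}\sigma+(\rho-1)(\eta_1y+\eta_4)+\rho\,\eta_3yx^{-2},\\
\ell_3&=x^2\nu+(\rho-1)(\eta_1xy+\eta_2y+\eta_4x),\\
\ell_4&=yx^{-1}\sigma .
\end{align*}
They are smooth, because the functions multiplied by $\rho$ have poles only over $x=0$, and those multiplied by $\rho-1$ have poles only at infinity. Since $D(\eta_if)=-\eta_i\bar\partial f$ for a function $f$, we have
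\begin{equation}\label{eq:Dl}
D\ell_i=\eta_i\ell_4\quad(i=1,2,3),\qquad D\ell_4=0 .
\end{equation}
Write $\ell_i=w_i+f_i$, where $w_i$ is a $1$-form on $C$ and $f_i$ is linear in the $\eta$'s. The $w_i$ are $\bar\partial$-closed, and \eqref{eq:residue} gives
\begin{equation}\label{eq:isotropic}
\int\ell_i\ell_j=\int w_iw_j=0\qquad\text{for all }i,j.
\end{equation}
The triple integrals are $\int\ell_i\ell_j\ell_k=\int(f_iw_jw_k-f_jw_iw_k+f_kw_iw_j)$. We have
\begin{align*}
xf_1-f_2&=(1-\rho)\eta_1y+\rho\,\eta_2yx^{-1}+\eta_4,\\
x^2f_1-f_3&=(1-\rho)\eta_1xy+\eta_2y+\rho\,\eta_3yx^{-1}+\eta_4x,\\
x^2f_2-xf_3&=(1-\rho)\eta_2xy+\rho\,\eta_3y,
\end{align*}
and therefore, by \eqref{eq:residue},
\begin{equation}\label{eq:four}
\begin{aligned}
\int\ell_1\ell_2\ell_4&=\int(xf_1-f_2)\,yx^{-1}\nu\sigma=\tfrac12K\eta_1,\\
\int\ell_1\ell_3\ell_4&=\int(x^2f_1-f_3)\,yx^{-1}\nu\sigma=K\eta_2,\\
\int\ell_2\ell_3\ell_4&=\int(x^2f_2-xf_3)\,yx^{-1}\nu\sigma=\tfrac12K\eta_3,\\
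\int\ell_1\ell_2\ell_3&=-\int(x^2f_1-f_3)\,y^2x^{-2}\nu\sigma=-K\eta_4 .
\end{aligned}
\end{equation}

We make one normalization. Choose a form $\tilde o$ representing $\cl(o)$, of antiholomorphic degree one, and replace $\ell_i$ by $\ell_i-\int\tilde o\ell_i$. This does not change $\ell_4$, since $\tilde o\ell_4$ has antiholomorphic degree two. So \eqref{eq:Dl} still holds. Equation \eqref{eq:isotropic} is unaffected, and it implies that \eqref{eq:four} is unaffected too. In addition we now have $\int\tilde o\ell_i=0$ for all $i$.

\subsection{The functional}
\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
Define a linear map $\ell\colon L^{\otimes12}\to\cA_{12}$ by
\[
a_{i_1}\otimes\dots\otimes a_{i_{12}}\mapsto\ell_{i_1}^{(1)}\cdots\ell_{i_{12}}^{(12)} .
\]
For $i\leq3$, let $E_i\in\mathfrak{sl}(L)$ send $a_i$ to $a_4$ and the other basis vectors to zero. By \eqref{eq:Dl},
\[
D\ell(\xi)=\sum_{i=1}^3\eta_i\,\ell(E_i\xi)\qquad\text{for }\xi\in L^{\otimes12}.
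\]
Take for $\xi$ a generator of the line $\wedge^4\wedge^3L\subset(L^{\otimes3})^{\otimes4}$. This line is killed by $\mathfrak{sl}(L)$, so $\ell(\xi)$ is closed. We obtain a well defined functional
\[
F\colon\CH^8(C_4^{12})\to\Lambda^4\cong\CC,\qquad F(z)=\int\cl(z)\,\ell(\xi).
\]

Suppose that $z$ is a cross product with $1$, $o$ or $\pi$. Represent $\cl(z)$ by a cross product of forms, and expand $\ell(\xi)$ into monomials. Every term of $F(z)$ then has a factor
\[
\int\ell_i,\qquad\int\tilde o\,\ell_i\qquad\text{or}\qquad\int\tilde\pi\,\ell_i'\ell_j'',
\]
where $\tilde\pi$ represents $\cl(\pi)$. The first vanishes for degree reasons, and the second by our normalization. The third lies in $\Lambda^0$, so it can be computed with the $\eta$'s set to zero, in the Dolbeault cohomology of $C^2$. There it equals $\int w_iw_j=0$. Hence $F(z)=0$.

On the other hand, $F(Z)$ is the integral of $\ell(\xi)$ over the product of four small diagonals. The $\ell_i$ and their triple integrals are all odd, so all terms of the antisymmetrization defining $\xi$ contribute equally. Thus $F(Z)$ is a nonzero multiple of the product of the four integrals \eqref{eq:four}, and so of $\eta_1\eta_2\eta_3\eta_4$.
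\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}\label{rem:fields}
The two classes \eqref{eq:new} are nonzero in cohomology as well. Let $X$ be a smooth quasi-projective finite \'etale cover of $C_4^{12}$, and $\overline X$ a compactification with normal crossing boundary $\partial$. The class of a cycle in $H^k(X,\Omega^k)$ is the image of its class in $H^k(\overline X,\Omega^k(\log\partial))=\mathrm{gr}_F^kH^{2k}(X,\CC)$; see \cite{Del}. So our functional kills homologically trivial cycles, and the primitive part of $Z$ is not homologically trivial. It is obtained from the primitive part of $\Delta_{123}\Delta_{456}\Delta_{789}$ by a correspondence, so neither is the latter.

Theorem \ref{thm:main} therefore holds over any algebraically closed field. The relations and pairings above were computed algebraically. For the nonvanishing of the two classes and of $\kappa_{g-2}$, which is also nonzero in cohomology, pull back to the space of curves with rational tails. This is injective on cohomology. That space is the complement of a relative normal crossing divisor in a smooth proper stack over $\Z$, so its $\ell$-adic cohomology, with its tautological classes, is independent of the ground field.
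\end{rem}

\section{Consequences for the Gorenstein conjecture}\label{sec:gor}

\begin{cor}\label{cor:gor}
The rings $R^\bullet(C_2^n)$ and $R^\bullet(C_3^n)$ are Gorenstein for all $n$. The ring $R^\bullet(C_4^n)$ is Gorenstein if and only if $n\leq8$. For $n=9$ the kernel of the socle pairing lies in $R^6(C_4^9)$ and has dimension $84$.
\end{cor}

\begin{proof}
We first show that $R^\bullet(C_g^n)=(\sR\otimes W^{\otimes n})^G$. The projectors $o'$, $\pi$, $o''$ are tautological, so it is enough to consider the summands $V^{\otimes m}$ of $W^{\otimes n}$. One inclusion is the definition of $\sR$. Conversely, by semisimplicity, an equivariant map $V^{\otimes m}\to\sR$ is a sum of composites of an equivariant map $V^{\otimes m}\to V^{\otimes r}$ with a tautological form $\langle z\rangle$. By (A) the first map is given by a tautological correspondence.

The socle pairing is now the restriction to invariants of a tensor product of two invariant forms. One is the degree $2g-4$ part of $\tau(xy)$ on $\sR$, and the other is the nondegenerate form on $W^{\otimes n}$. Its kernel is therefore $(\mathsf N\otimes W^{\otimes n})^G$, where $\mathsf N$ is the radical of the first form. By Theorem \ref{thm:main}, $\mathsf N=0$ for $g\leq3$, and $\mathsf N=V_{\langle3,2,2,2\rangle}\oplus V_{\langle3,3,3,3\rangle}$ for $g=4$.

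The representation $V_\llambda$ occurs in $W^{\otimes n}$ exactly when $|\lambda|\leq n$. For $n=9$, the multiplicity of $V_{\langle3,2,2,2\rangle}$ is the number of standard tableaux of shape $(3,2,2,2)$, which is $84$.
\end{proof}

\section{Relation to work of Petersen, Tavakol and Yin}\label{sec:PTY}

Deleting the last two rows of the table, and the exception for the pairing, turns Theorem \ref{thm:main} into \cite[Theorem 10.1]{PTY}. The discrepancy comes from one step, namely item (5) in the genus four calculation of \cite[Section 10.3]{PTY}.

That step considers the $280$ monomials $\Delta_S\Delta_T\Delta_U$ indexed by the partitions of $\{1,\dots,9\}$ into three triples. For two disjoint pairs $\{i,j\}$ and $\{k,l\}$, it derives the relation that the sum of the monomials with $i,j\in S$ and $k,l\in T$ has zero primitive part. The resulting $378$ relations are reported to have rank $280$.

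This cannot be so, for a reason independent of the rest of this paper. Each relation is fixed by the group $\sym_5$ permuting the other five indices. By Pieri's rule, their span contains only representations of $\sym_9$ whose diagram has a row of length at least five. But the span of the $280$ monomials contains the representation of shape $(4,4,1)$; this is the Schur--Weyl dual of $\wedge^3\wedge^3L=L_{3,2,2,2}$. The rank is thus at most $280-84=196$. The missing representation is the kernel found in Corollary \ref{cor:gor}.

The same vanishing statement is used in \cite[Section 12]{PTY} to argue that the map from $\wedge^\bullet V_{\langle1,1,1\rangle}/(V_{\langle2,2\rangle})$ to the twisted cohomology of $M_4$ is not injective. By Remark \ref{rem:fields}, the summand $V_{\langle3,2,2,2\rangle}$ exhibited there does not lie in the kernel.

\begin{rem}
The constants of Sections \ref{sec:setup} and \ref{sec:relations} can be compared with known values. Equation \eqref{eq:c} gives $\frac74\kappa_1$ and $\frac32\kappa_1$ for the pushforward of the square of the Gross--Schoen cycle in genus three and four. These are the values computed in \cite{PTY}. For $g=4$, the proof of Proposition \ref{prop:relations}(d) gives $\delta=-c^2/12$. Hence $\kappa_2=\int(6o+2c)^3=54c^2$, and since $\kappa_1=24c$ we recover Faber's relation $3\kappa_1^2=32\kappa_2$ \cite{Fab99}.
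\end{rem}

\end{document}
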